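# A short proof of the finite-horizon four-expert theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bayraktar, Ekren and Zhang solved the limiting PDE for prediction with four experts and a finite horizon. They showed that the solution is $C^2$, and that the comb adversary and the gradient player form an asymptotic saddle point. We give a short, self-contained proof of all of this. One Hamiltonian inequality is the positivity of the Dirichlet heat kernel of an interval, and the same kernel gives a Lipschitz bound on the Hessian. The other nontrivial inequalities follow from one summation by parts.

## 1. Introduction

### The theorem

The state of the game is $x\in\mathbb R^4$, where $x_i$ is the gain of expert $i$ minus the gain of the player. In each round the player draws an expert $I$ and the adversary draws a set $J\subseteq\{1,2,3,4\}$, independently given the past. The state moves to
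$$x+e_J-1_{\{I\in J\}}\mathbf 1,\qquad e_J=\sum_{j\in J}e_j,\quad \mathbf 1=(1,1,1,1).$$
At the end the player pays $\Phi(x)=\max_i x_i$. Let $V_M(x)$ be the minimax value with $M$ rounds to go.

Write $D_J^2u=e_J^\top (D_x^2u)\,e_J$, and let $\tau$ be the remaining time. Drenska and Kohn [5] showed that the rescaled value converges to the unique viscosity solution of
$$u_\tau=\tfrac12\max_J D_J^2u,\qquad u(0,\cdot)=\Phi. \tag{1}$$

On the chamber $W=\{x_1\le x_2\le x_3\le x_4\}$ we use the coordinates $\bar x=\frac14\sum_i x_i$ and
$$a=\frac{x_3+x_4-x_1-x_2}2,\qquad b=\frac{x_2+x_4-x_1-x_3}2,\qquad c=\frac{x_1+x_4-x_2-x_3}2 .$$
The gaps $x_2-x_1$, $x_3-x_2$, $x_4-x_3$ equal $b-c$, $a-b$, $b+c$. Thus $W=\{a\ge b\ge|c|\}$. Also $x_4=\bar x+\frac12(a+b+c)$. Put
$$K(a,b,c)=|\cos a|\cos b\cos c-|\sin a|\sin b\sin c,$$
$$u(\tau,x)=\bar x+\sqrt{\frac{\pi\tau}8}+\frac12\int_0^\infty e^{-\tau r^2/2}\,\frac{1-K(ra,rb,rc)}{r^2}\,dr\qquad(x\in W), \tag{2}$$
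and extend $u$ to a symmetric function of $x\in\mathbb R^4$. This is the formula of [1] in other coordinates (see Section 6).

The *comb* $\mathcal C(x)$ consists of the experts in positions 2 and 4 when $x$ is sorted increasingly, with ties broken in any way. The *balanced comb adversary* plays $\mathcal C(x)$ or its complement, each with probability $\frac12$. Throughout, $C$ denotes an absolute constant that may change from line to line.

**Theorem** (Bayraktar–Ekren–Zhang [1]).

**(A)** *The function $u$ is continuous on $[0,\infty)\times\mathbb R^4$ and $C^2$ on $(0,\infty)\times\mathbb R^4$, and $u(0,\cdot)=\Phi$.*

**(B)** *For $\tau>0$ and every $J$,*
$$R_J:=2u_\tau-D_J^2u\ge0,$$
*with equality when $J$ is $\mathcal C(x)$ or its complement. So $u$ is a classical solution of (1), and the comb attains the maximum.*

**(C)** *For $\tau>0$, $\nabla u(\tau,x)$ is a probability vector. Let $\overline V_M(x)$ be the worst-case expected payment of the player who draws $I$ from $\nabla u(k,\cdot)$ when $k$ rounds remain. Let $\underline V_M(x)$ be the least expected payment against the balanced comb adversary. Then for all $M\ge0$ and $x\in\mathbb R^4$,*
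$$u(M,x)-C\log(M+1)\le\underline V_M(x)\le V_M(x)\le\overline V_M(x)\le u(M,x)+C\log(M+1).$$

In particular $V_M(0)=\sqrt{\pi M/8}+O(\log M)$. Sections 2–5 prove the theorem. Section 6 checks that it gives Theorems 3.1–3.3 of [1], including their derivative formulas. Section 7 deduces the "finite versus geometric" corollary.

### Previous work

Gravin, Peres and Sivan [7] introduced the comb and conjectured its asymptotic optimality. For four experts the conjecture was proved with geometric stopping in [2], and with a finite horizon in [1].

The proof in [1] has four separate parts. The condition at $\tau=0$ uses sine and cosine integrals and several contour integrations. Regularity is a five-step calculation. The inequalities use the product formula for a theta function, Poisson summation, and comparisons among eight series. The saddle point needs a further theta-function estimate.

Calder and Drenska [3, 4] recently solved the five-expert problem. They use the coordinates $a,b,c$, up to scale. In [4, §3.3] they also write the four-expert solution as a series of Gaussian and error-function kernels, by termwise Laplace inversion of the formula of [2]. After equal terms are collected, that series is (7) below. Their five-expert verification uses a Hankel contour for regularity and computer-certified signs of 41 series.

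### What is new

The theorem and the series are known. The contribution is the verification, which to my knowledge is new. It rests on three observations.

1. The Fourier series of $|\sin|$ and $|\cos|$ give both the series and the condition at $\tau=0$ directly from (2).
2. $R_{\{3,4\}}$, which [1] writes as a difference of theta functions, is a Dirichlet heat kernel. This gives its sign. It also bounds all third derivatives of $u$ uniformly in the chamber. So the diagonal needs no separate analysis, and both game bounds follow from Taylor's formula.
3. All four singleton inequalities follow from one partial-sum identity, (12).

The proof uses no complex analysis, Laplace inversion, viscosity theory or computer assistance, and no earlier result on the expert problem.

Beyond calculus we need one classical fact [6, §X.5]. Let $p_\tau(z)=(2\pi\tau)^{-1/2}e^{-z^2/2\tau}$. For $y,z\in[0,L]$, the transition density of Brownian motion killed on leaving $(0,L)$ is
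$$\sum_{m\in\mathbb Z}\big[p_\tau(y-z+2mL)-p_\tau(y+z+2mL)\big]=\frac2L\sum_{m\ge1}e^{-\tau\lambda_m^2/2}\sin(\lambda_my)\sin(\lambda_mz), \tag{3}$$
where $\lambda_m=m\pi/L$. In particular, this quantity is nonnegative.

## 2. The initial condition and the series

Since $|1-K(y)|\le C\min(1,|y|^2)$, dominated convergence shows that $u$ is continuous on $[0,\infty)\times\mathbb R^4$. A change of variable gives
$$u(s^2\tau,sx)=s\,u(\tau,x)\qquad(s>0). \tag{4}$$

For $n\in\mathbb Z$ define a weight and two linear forms in $x$:
$$w_n=\frac{(-1)^n}{1-4n^2},\qquad d_n=b+(-1)^nc,\qquad \ell_n=2na+d_n.$$
On $W$ we have $0\le d_n\le2a$. The absolutely convergent Fourier series
$$|\cos a|=\frac2\pi\sum_n w_n\cos2na,\qquad |\sin a|=\frac2\pi\sum_n(-1)^nw_n\cos 2na$$
give
$$K(ra,rb,rc)=\frac2\pi\sum_nw_n\cos(2nar)\cos(d_nr)=\frac2\pi\sum_nw_n\cos(\ell_nr). \tag{5}$$
The last step pairs $n$ with $-n$.

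**The initial condition.** Let $x\in W$. By (5),
$$1-K(ra,rb,rc)=\big(1-|\cos ar|\big)+\frac2\pi\sum_nw_n\cos(2nar)\,(1-\cos d_nr).$$
We integrate against $dr/r^2$, term by term, which is allowed because $\sum|w_n|<\infty$ and $d_n$ takes only two values. From $\sum_{m\in\mathbb Z}(r+m\pi)^{-2}=\sin^{-2}r$ we get
$$\int_0^\infty\frac{1-|\cos ar|}{r^2}\,dr=a\int_0^{\pi/2}\frac{1-\cos r}{\sin^2r}\,dr=a.$$
From $\int_0^\infty(1-\cos zr)\,r^{-2}dr=\pi|z|/2$ we get, for $d\ge0$,
$$\frac2\pi\int_0^\infty\cos(sr)\,\frac{1-\cos(dr)}{r^2}\,dr=\frac{|s+d|+|s-d|}2-|s|=(d-|s|)^+ .$$
Since $d_n\le2a$, only $n=0$ contributes to the sum, and it contributes $b+c$. Hence $u(0,x)=\bar x+\frac12(a+b+c)=\Phi(x)$.

**The series.** Differentiate (2) in $\tau$, and use (5) together with $p_\tau(z)=\frac1\pi\int_0^\infty e^{-\tau r^2/2}\cos(zr)\,dr$. This gives
$$u_\tau=\frac14\int_0^\infty e^{-\tau r^2/2}K(ra,rb,rc)\,dr=\frac12\sum_nw_n\,p_\tau(\ell_n). \tag{6}$$
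Integrating from $\tau=0$, we obtain on $W$
$$u(\tau,x)=x_4+\sum_{n\in\mathbb Z}w_n\,G_\tau(\ell_n),\qquad G_\tau(z)=\frac12\int_0^\tau p_s(z)\,ds. \tag{7}$$
The function $G_\tau$ is even. Away from $0$ it is smooth, its derivatives have Gaussian decay, and $G_\tau''=p_\tau$ by the heat equation. So (7) can be differentiated termwise to any order wherever $a>0$ and no $\ell_n$ vanishes.

This includes the interior $W^\circ$. Indeed, there $|\ell_{\pm n}|=2na\pm d_n$ for $n\ge1$, with $d_n>0$ and $d_n+d_{n+1}=2b<2a$. Therefore
$$0<|\ell_0|<|\ell_{-1}|<|\ell_1|<|\ell_{-2}|<|\ell_2|<\cdots\qquad\text{on }W^\circ. \tag{8}$$

Finally, $K$ is bounded and Lipschitz, and sorting is Lipschitz. So the integral in (6) gives, on all of $\mathbb R^4$,
$$|u-\Phi|\le C\sqrt\tau,\qquad |u_{\tau\tau}|\le C\tau^{-3/2},\qquad \operatorname{Lip}\,u_\tau(\tau,\cdot)\le C/\tau. \tag{9}$$

## 3. The inequalities

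We prove (B) for $x\in W^\circ$. By (6) and (7),
$$R_J=\sum_n\gamma_n\,p_\tau(\ell_n(x)),\qquad \gamma_n=w_n\big(1-\ell_n(e_J)^2\big). \tag{10}$$
In the original coordinates,
$$\ell_n(x)=n(x_3+x_4-x_1-x_2)+\begin{cases}x_4-x_3,&n\text{ even},\\ x_2-x_1,&n\text{ odd}.\end{cases}$$
Since $\ell_n(\mathbf 1)=0$, we have $R_J=R_{J^c}$. The following four cases therefore cover all sixteen sets.

**Case $J=\{2,4\}$ (the comb) or $J=\{1,4\}$.** Here $\ell_n(e_J)=\pm1$ for all $n$, so $R_J=0$.

**Case $J=\emptyset$.** Here $\gamma_0=1=\sum_{n\ne0}|\gamma_n|$. By (8), $p_\tau(\ell_0)$ is the largest of the numbers $p_\tau(\ell_n)$. So $R_J\ge0$.

**Case $J=\{3,4\}$.** Here $\ell_n(e_J)=2n$, so $\gamma_n=(-1)^n$. Separating even and odd $n$ shows that (10) is the left side of (3), with $L=2a$, $y=a+b$ and $z=a-c$. Thus
$$q:=R_{\{3,4\}}=\frac1a\sum_{m\ge1}e^{-\tau\lambda_m^2/2}\sin\big(\lambda_m(a+b)\big)\sin\big(\lambda_m(a-c)\big)\ \ge\ 0,\qquad\lambda_m=\frac{m\pi}{2a}. \tag{11}$$

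**Case $J=\{j\}$.** By (8), the numbers $p_\tau(\ell_n)$ decrease to $0$ in the order $n=0,-1,1,-2,2,\dots$. By summation by parts, it suffices to show that the partial sums of the $\gamma_n$ in this order are nonnegative.

First consider $S_N=\sum_{|n|\le N}\gamma_n$. We have
$$\ell_n(e_j)^2=(n\pm\chi_n)^2,\qquad \chi_n=\tfrac12\big(1+\eta(-1)^n\big)\in\{0,1\},$$
where the sign $\pm$ and $\eta\in\{1,-1\}$ depend only on $j$. The cross terms cancel between $n$ and $-n$. What remains of $1-\ell_n(e_j)^2$ is
$$1-n^2-\chi_n=\tfrac14\big[(1-4n^2)+1-2\eta(-1)^n\big].$$
Multiply by $w_n$ and sum. The telescoping identity $\sum_{|n|\le N}(1-4n^2)^{-1}=1/(2N+1)$ gives
$$4S_N=(-1)^N+\sigma_N-\frac{2\eta}{2N+1},\qquad \sigma_N=\sum_{|n|\le N}w_n. \tag{12}$$
The $\sigma_N$ are the partial sums of $1+\frac23-\frac2{15}+\frac2{35}-\cdots$. So $\sigma_0=1$, $\sigma_1=\frac53$, and $\sigma_N\ge\frac{23}{15}$ for $N\ge2$. Hence
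$$4S_0\ge1+1-2=0,\qquad 4S_1\ge-1+\tfrac53-\tfrac23=0,\qquad 4S_N\ge-1+\tfrac{23}{15}-\tfrac25>0\quad(N\ge2).$$

The remaining partial sums are $S_{N-1}+\gamma_{-N}$. For $N=1$ they equal $\frac43,0,0,0$ for $j=1,2,3,4$. For $N\ge2$ we have $|\ell_{\pm N}(e_j)|\ge1$, so $\gamma_{-N}\gamma_N\ge0$. Then $S_{N-1}+\gamma_{-N}$ lies between $S_{N-1}$ and $S_N$, and is nonnegative. So $R_{\{j\}}\ge0$.

## 4. Regularity

**Lemma.** *The function $f=u(1,\cdot)$ is $C^2$ on $\mathbb R^4$, and its Hessian is globally Lipschitz.*

*Proof.* **Step 1: the third derivatives are bounded on $W^\circ$.** We may differentiate (2) under the integral in $b$ and $c$. For example,
$$f_{bc}=-\frac12\int_0^\infty e^{-r^2/2}K_{bc}(ra,rb,rc)\,dr.$$
Since $K_{bb},K_{bc},K_{cc}$ are Lipschitz in all three variables, so are $f_{bb},f_{bc},f_{cc}$.

Next, $D^2_{\{3,4\}}f=f_{aa}$ and $D^2_{\{2,4\}}f=f_{bb}$. Section 3 therefore gives
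$$f_{aa}=f_{bb}-q.$$
Use $|b|,|c|\le a$ and $1/a\le\lambda_m$. At $\tau=1$, each first partial derivative of the $m$th term of (11) is then bounded in absolute value by
$$a^{-1}(3\lambda_m+\lambda_m^3)\,e^{-\lambda_m^2/2}\le Ca^{-1}e^{-\lambda_m}.$$
Moreover,
$$\frac1a\sum_{m\ge1}e^{-\lambda_m}=\frac1{a\,(e^{\pi/(2a)}-1)}\le\frac2\pi .$$
So $q$, and hence $f_{aa}$, has bounded gradient on $W^\circ$. Every third derivative in $a,b,c$ is a derivative of one of $f_{aa},f_{bb},f_{bc},f_{cc}$, so all are bounded.

As $W$ is convex, $\nabla f$ and $D^2f$ extend continuously from $W^\circ$ to $W$, and the extended Hessian is Lipschitz.

**Step 2: the normal derivative vanishes on each wall.** The reflections in the walls $b=c$ and $b=-c$ are $(b,c)\mapsto(c,b)$ and $(b,c)\mapsto(-c,-b)$. The right side of (2) is smooth in $(b,c)\in\mathbb R^2$ and invariant under both. This settles these two walls.

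On the third wall take $a=b>|c|$. There $\ell_n=(2n+1)a+(-1)^nc\neq0$, and (7) gives
$$f_a-f_b=\sum_n\frac{(-1)^{n+1}}{2n+1}\,G_1'(\ell_n).$$
The substitution $n\mapsto-1-n$ preserves the coefficient and changes the sign of $\ell_n$. Since $G_1'$ is odd, the sum is zero. Continuity extends this to the closed wall.

**Step 3: reflection.** Differentiating Step 2 along a wall shows that the mixed normal–tangential second derivatives vanish there. So at each point of a wall, the extended gradient and Hessian are invariant under the reflection in that wall.

The permutations fixing a point $x\in W$ are generated by the adjacent transpositions fixing $x$, that is, by the reflections in the walls through $x$. Hence all chambers containing $x$ give the same gradient and Hessian at $x$. Every line segment splits into finitely many pieces, each in a closed chamber. It follows that $f\in C^2(\mathbb R^4)$, with Lipschitz Hessian. ∎

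By (4), $u(\tau,x)=\sqrt\tau f(x/\sqrt\tau)$. So $u$ is jointly $C^2$ for $\tau>0$, and
$$\operatorname{Lip}\,D_x^2u(\tau,\cdot)\le C/\tau. \tag{13}$$
This completes (A). Part (B) now extends from $W^\circ$ to $\mathbb R^4$ by continuity and symmetry.

## 5. The game

**The gradient is a probability vector.** Since $u(\tau,x+s\mathbf 1)=u(\tau,x)+s$, the entries of $\nabla u$ sum to $1$. To see that they are nonnegative, fix $h,\varepsilon,T>0$ and put
$$v(\tau,x)=u(\tau,x+he_i)-u(\tau,x)+\varepsilon(|x|^2+3\tau).$$
By (9), $v$ attains its minimum on $[0,T]\times\mathbb R^4$. At a point with $\tau>0$, part (B) with $J=\mathcal C(x)$ gives $v_\tau-\frac12D_J^2v\ge\varepsilon$. This is impossible at a minimum. So the minimum lies on $\tau=0$, where $v\ge0$. Letting $\varepsilon\to0$ shows that $u$ is nondecreasing in $x_i$.

**One round.** For integers $k\ge1$ put
$$\Delta_k(x,J)=u(k-1,x+e_J)-u(k,x)-\nabla u(k,x)\cdot e_J .$$
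For $k\ge2$, Taylor's formula with (13) and (9) gives, uniformly in $x$,
$$\begin{aligned}u(k,x+e_J)-u(k,x)&=\nabla u(k,x)\cdot e_J+\tfrac12D_J^2u(k,x)+O(1/k),\\ u(k,x+e_J)-u(k-1,x+e_J)&=u_\tau(k,x)+O(1/k).\end{aligned}$$
Subtracting gives $\Delta_k=-\frac12R_J+O(1/k)$. By (B),
$$\Delta_k(x,J)\le \frac Ck\ \text{ for all }J,\qquad |\Delta_k(x,J)|\le \frac Ck\ \text{ for }J=\mathcal C(x),\ \mathcal C(x)^c. \tag{14}$$
This also holds for $k=1$, because $u(1,\cdot)-\Phi$ and $\nabla u$ are bounded.

**Summing over rounds.** Suppose $k$ rounds remain, the state is $x$, and the player draws $I$ from a probability vector $\alpha$. The next state $X'$ satisfies
$$\mathbb E\,u(k-1,X')-u(k,x)=\mathbb E\,\Delta_k(x,J)+\big(\nabla u(k,x)-\alpha\big)\cdot\mathbb E\,e_J .$$

- If $\alpha=\nabla u(k,x)$, the last term vanishes. The right side is then at most $C/k$, whatever the adversary does.
- If the adversary plays the balanced comb, then $\mathbb E\,e_J=\frac12\mathbf 1$, so the last term again vanishes. The right side is then at least $-C/k$, whatever the player does.

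Summing over $k=M,\dots,1$ and using $u(0,\cdot)=\Phi$ proves (C). **The theorem is proved.** ∎

## 6. Translation to the statements of [1]

**The formula.** In the notation of [1], for $x\in W$ we have $\theta\cdot x=-\sqrt2\,a$ and $\alpha_j\cdot x=\sqrt2\,y_j$, where
$$(y_1,y_2,y_3,y_4)=(-a-b+c,\ -a+b-c,\ a-b-c,\ a+b+c).$$
The addition formulas give
$$\sum_j\cos sy_j=4\cos sa\cos sb\cos sc,\qquad\sum_j\sin sy_j=-4\sin sa\sin sb\sin sc. \tag{15}$$
So the function $\Lambda(r,x)$ of [1] equals $4\big(K(sa,sb,sc)-1\big)$ with $s=\sqrt2\,r$. This substitution shows that their $u^T(t,x)$ is our $u(T-t,x)$. Thus (A) and (B) give their Theorems 3.1 and 3.2, apart from the derivative formulas, which we check next.

**The derivative formulas.** Let $a>0$. The functions $K,K_b,K_c$ are Lipschitz, and $|\nabla K(y)|\le C|y|$ wherever the gradient exists. So $\nabla u$, and every second derivative except $u_{aa}$, can be computed under the integral in (2).

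Let $H$ be the formal Hessian, obtained by differentiating twice under the integral and ignoring the corners of $|\sin|$ and $|\cos|$. Off those corners $K_{aa}=K_{bb}$, whereas $u_{aa}=u_{bb}-q$. Hence
$$D_x^2u=H-q\,\nabla a\,\nabla a^\top .$$
This is the Hessian formula of [1]. Its integral is $H$, and its two series come from the odd and the even terms of (11). To match them, differentiate (15) in $x$ and then set $s=\lambda_m$:
$$\begin{aligned}\textstyle\sum_j\sin(sy_j)\,\nabla y_j&=4\sin sa\cos sb\cos sc\;\nabla a&&(m\text{ odd}),\\ \textstyle\sum_j\cos(sy_j)\,\nabla y_j&=-4\cos sa\sin sb\sin sc\;\nabla a&&(m\text{ even}).\end{aligned}$$
On the wall $x_2=x_3$, (11) gives $q=0$, so $D^2_xu=H$. On the diagonal, symmetry, $\nabla u\cdot\mathbf 1=1$ and (B) give
$$\nabla u=\tfrac14\mathbf 1,\qquad D_x^2u=\sqrt{\pi/(8\tau)}\,\big(\mathrm{Id}-\tfrac14\mathbf 1\mathbf 1^\top\big).$$
These are the remaining formulas of their Theorem 3.1.

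**The saddle point.** By (4), the player of [1] uses the distribution $\nabla u(M-m,x)$ after $m$ rounds, which is our player. Suppose $m_MT/M\to t\in[0,T]$ and $\sqrt{T/M}\,x_M\to x$. By (C) and (4), both $\sqrt{T/M}\;\underline V_{M-m_M}(x_M)$ and $\sqrt{T/M}\;\overline V_{M-m_M}(x_M)$ equal
$$u\big(T-m_MT/M,\ \sqrt{T/M}\,x_M\big)+O\big(\sqrt{T/M}\,\log M\big).$$
By (A), this tends to $u^T(t,x)$. That is Theorem 3.3 of [1].

## 7. Finite versus geometric horizon

Let $V^\delta$ be the value when the number of rounds $\kappa$ is independent of the play, unknown to both sides, and distributed as $\mathbb P(\kappa=k)=\delta(1-\delta)^k$ for $k\ge0$. Using $\kappa+1$ instead changes the value by at most $1$.

**Corollary** ([1, Corollary 3.1]). *For four experts, and also for three, $V_M(0)/V^{1/M}(0)\to2/\sqrt\pi$.*

*Proof.* Following the idea of [1, 9], we average over the horizon. Let $\delta\le\frac12$ and put
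$$U(x)=\mathbb E\,u(\kappa,x),\qquad U^+(x)=\mathbb E\,u(\kappa+1,x).$$
Then $U=\delta\Phi+(1-\delta)U^+$, and $\nabla U^+$ is a probability vector. Averaging (14) over $k=\kappa+1$ gives
$$U(x+e_J)-U^+(x)-\nabla U^+(x)\cdot e_J\le\rho:=C\,\mathbb E\frac1{\kappa+1}=O\Big(\delta\log\frac1\delta\Big).$$
For the comb and its complement, the left side is also at least $-\rho$.

If the player uses $\nabla U^+$, the successive states satisfy $\mathbb E\,U(X_{m+1})\le\mathbb E\,U^+(X_m)+\rho$. Hence
$$\delta\,\mathbb E\,\Phi(X_m)\le\mathbb E\,U(X_m)-(1-\delta)\,\mathbb E\,U(X_{m+1})+\rho .$$
Multiply by $(1-\delta)^m$ and sum. Since $U(X_m)$ grows at most linearly in $m$, the sum telescopes to $\mathbb E\,\Phi(X_\kappa)\le U(X_0)+\rho/\delta$. The balanced comb gives the matching lower bound in the same way. So, uniformly in $x$,
$$V^\delta(x)=\mathbb E\,u(\kappa,x)+O\big(\log(1/\delta)\big). \tag{16}$$
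Now $u(k,0)=\sqrt{\pi k/8}$, and $\sqrt\delta\;\mathbb E\sqrt\kappa\to\int_0^\infty\sqrt s\,e^{-s}ds=\sqrt\pi/2$ as $\delta\to0$. Together with (C), this proves the claim for four experts.

For three experts, start the four-expert game at $x^L=(-L,0,0,0)$. Its value is at least the three-expert value at $0$, since the adversary can leave expert 1 out of every set. It exceeds that value by at most $(M-L)^+$, or $\mathbb E(\kappa-L)^+$ in the geometric game, since the player can ignore expert 1. By (7),
$$u(\tau,x^L)\to(w_0+w_{-1})\,G_\tau(0)=\tfrac43\sqrt{\tau/(2\pi)}\qquad(L\to\infty).$$
Let $L\to\infty$ in (C) and (16), using (9) for dominated convergence. The limit is again a multiple of $\sqrt\tau$, so the ratio is the same. ∎

*Attribution.* The potential argument in Section 5 is standard; see [10, 8, 1]. A logarithmic error of the kind in (C) is implicit in the estimates of [1].
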